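\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,includeheadfoot]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Maj}{\mathcal M}
\newcommand{\Min}{\mathfrak m}
\newcommand{\ba}{\boldsymbol\alpha}

\title[Maximal estimates for Weyl sums: a short proof]{A short proof of the $L^p$ maximal estimate for higher-degree Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L15, 11L07, 42B25}
\keywords{Weyl sums, maximal estimates, Vinogradov mean value theorem}

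\begin{document}
\begin{abstract}
Let $k\ge3$ and $K_k=\min\{2^{k-1},k(k+1)/2\}$. Chen, Miao, Yuan and Zhao showed that
\[
\left\|\sup_{t\in\T}\left|\sum_{n=1}^N e(nx+n^kt)\right|\right\|_{L^p(\T)}
\ll_{k,p,\varepsilon}N^{\max\{1-1/K_k,\,1-1/p\}+\varepsilon}
\]
whenever $1\le p<\infty$ and $\varepsilon>0$. We give a short proof that covers every $k\ge3$. A neighbourhood of the minor arcs in the torus of coefficients has more than $N/k$ disjoint images under shifts of $n$, and this turns the Vinogradov mean value theorem directly into a maximal estimate. On the major arcs, a finite Fourier expansion gives a pointwise majorant that is independent of $t$. The proof needs no smooth weights, reproducing kernels, Poisson summation or inverse theorems.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Give $\T=\R/\Z$ its Haar probability measure, and let $e(z)=e^{2\pi iz}$. For a fixed integer $k\ge3$, we consider
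\[
 S_N(x,t)=\sum_{n=1}^N e(nx+n^kt),\qquad
 \W_N(x)=\sup_{t\in\T}|S_N(x,t)|,
\]
and we set
\[
 s=\frac{k(k+1)}2,\qquad K_k=\min\{2^{k-1},s\}.
\]

The quadratic analogue of $\W_N$ is well understood. Barron~\cite{barron} bounded its $L^4$ norm by $O(N^{3/4+\varepsilon})$, and Baker~\cite{baker} found the order of all its $L^p$ norms. Baker, Chen and Shparlinski~\cite{bcs} treated polynomial phases of any degree, using mean values and the rational structure of large values. By the second of these methods, Chen, Miao, Yuan and Zhao~\cite{cmyz-first} obtained
\[
 \|\W_N\|_{L^p(\T)}\ll_{k,p,\varepsilon}
 N^{\max\{1-1/D_k,\,1-1/p\}+\varepsilon},\qquad
 D_k=\min\{2^{k-1},k(k-1)\}.
\]
They recently replaced $D_k$ by $K_k$, which is smaller when $k\ge5$. The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[{Chen, Miao, Yuan and Zhao~\cite[Theorem~1.1]{cmyz}}]\label{thm:main}
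If $k\ge3$ is an integer, $1\le p<\infty$ and $\varepsilon>0$, then
\[
 \|\W_N\|_{L^p(\T)}\ll_{k,p,\varepsilon}
 N^{\max\{1-1/K_k,\,1-1/p\}+\varepsilon}.
\]
\end{theorem}

Since $|S_N(x,0)|\gg N$ for $|x|\le1/(10N)$, the exponent is best possible for $p\ge K_k$.

\begin{remark}\label{rem:comparison}
\textup{(i)} The proof in~\cite{cmyz} starts from a mixed moment in $(x,t)$ over the minor arcs. This is transferred to a smoothed sum, and then converted into a maximal estimate by a reproducing kernel and two nested families of arcs. The major arcs are treated by Poisson summation with a tail estimate, and the smoothing is removed by completion and a dyadic decomposition. The cases $k=3,4$ are taken from~\cite{cmyz-first}, where they depend on Baker's inverse theorem for Weyl sums and on counting power-full denominators. The proof below uses one dissection, works with $S_N$ itself, and includes $k=3,4$.

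\noindent\textup{(ii)} We quote the Vinogradov mean value theorem~\eqref{eq:vmvt}, Weyl's inequality~\eqref{eq:weyl}, the Kusmin--Landau inequality~\eqref{eq:kl}, and the bounds of Weil and of Cochrane and Zheng for complete sums~\eqref{eq:prime-power}. No result of~\cite{cmyz-first} or~\cite{cmyz} is used. For $k\ge4$, Hua's classical estimate can replace~\eqref{eq:prime-power}; see Remark~\ref{rem:hua}.
\end{remark}

The argument runs as follows. Let $N\ge2$, and define the major and minor arcs by
\begin{equation}\label{eq:arcs}
 \Maj=\left\{t\in\T:\ \|qt\|\le\frac{N^{1-k}}{4k}
 \text{ for some integer }1\le q\le N\right\},\qquad \Min=\T\setminus\Maj.
\end{equation}
View $(x,t)$ as the point $(x,0,\ldots,0,t)$ of the torus $\T^k$ of polynomial coefficients, and thicken the set of such points with $t\in\Min$ by about $N^{-j}$ in the $j$th coordinate. A shift of $n$ by $y$ moves the coefficient of $n^{k-1}$ by $kyt$. Hence the shifts $0\le y\le N/k$ carry the thickened set to pairwise disjoint sets. Each of these controls the supremum over $t\in\Min$, so the mean value theorem is applied with a gain of a factor $N/k$. For $t\in\Maj$ we prove the pointwise bound
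\begin{equation}\label{eq:majorant}
 |S_N(x,t)|\ll N^{1+\varepsilon}\max_{1\le r\le N}\bigl(r+N\|rx\|\bigr)^{-1/2},
\end{equation}
whose right-hand side has $L^4$ norm $O(N^{3/4+2\varepsilon})$. This suffices because $K_k\ge4$.

The ingredients have a history. Shifting a Weyl sum to obtain well-separated coefficient vectors is Vinogradov's method; see~\cite[Chapter~5]{vaughan}. Wooley~\cite{wooley-waring} used shifts to gain a factor $N$ in minor-arc mean values, and~\cite{cmyz} adapts his argument. The saving in our proof has the same origin. What changes is that it appears as the disjointness of sets, in which form it applies to the supremum at once. Suprema are bounded by averages over small boxes in~\cite{wooley-perturbations,chen-shparlinski}, and Hu~\cite{hu} combines shifts with maximal partial sums to prove a pointwise inverse theorem. On the major arcs, we expand and sort by denominators as Brandes, Parsell, Poulias, Shakan and Vaughan do in~\cite[Section~3]{bppsv}. The idea of using the Cochrane--Zheng bound for an $L^4$ estimate comes from~\cite[Appendix~A]{cmyz}, and Lemma~\ref{lem:small} is a discrete counterpart of the integral bounds in~\cite[Lemma~3.3]{cmyz}.

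Section~\ref{sec:minor} contains the disjointness argument. Section~\ref{sec:proof} establishes~\eqref{eq:majorant} and deduces Theorem~\ref{thm:main}.

For $u\in\T$, the distance from $u$ to $0$ is denoted by $\|u\|$. Statements involving $\varepsilon$ hold for every $\varepsilon>0$, and its value may change from line to line. Implied constants depend at most on $k$, $p$ and $\varepsilon$. A supremum over the empty set is zero.

\subsection*{AI-assisted preparation}
This note was written by an AI model.

\section{A maximal moment estimate on the minor arcs}\label{sec:minor}
For $\ba\in\T^k$, put
\[
 P_{\ba}(n)=\alpha_1n+\cdots+\alpha_kn^k,\qquad
 F_M(\ba)=\sum_{n=1}^Me(P_{\ba}(n)).
\]
At the critical exponent $2s=k(k+1)$, the Vinogradov mean value theorem~\cite{bdg,wooley-cubic,wooley-nested} states that
\begin{equation}\label{eq:vmvt}
 \int_{\T^k}|F_M(\ba)|^{2s}\,d\ba\ll M^{s+\varepsilon}.
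\end{equation}
We apply it to
\[
 F^*(\ba)=\max_I\Bigl|\sum_{n\in I}e(P_{\ba}(n))\Bigr|,
\]
where $I$ runs over the intervals of integers in $[1,2N]$. By orthogonality,
\[
 \sum_{n\in I}e(P_{\ba}(n))
 =\int_\T F_{2N}(\alpha_1+\gamma,\alpha_2,\ldots,\alpha_k)\sum_{m\in I}e(-\gamma m)\,d\gamma .
\]
For every $I$, the sum over $m$ has modulus at most $\min\{2N,\|\gamma\|^{-1}\}$, and this function has integral $O(\log N)$. Minkowski's inequality and~\eqref{eq:vmvt} therefore give
\begin{equation}\label{eq:vmvt-max}
 \int_{\T^k}F^*(\ba)^{2s}\,d\ba\ll N^{s+\varepsilon}.
\end{equation}

\begin{proposition}\label{prop:minor}
We have
\[
 \int_\T\sup_{t\in\Min}|S_N(x,t)|^{2s}\,dx\ll N^{2s-2+\varepsilon}.
\]
\end{proposition}
\begin{proof}
For $y\in\Z$, define $T_y:\T^k\to\T^k$ by the polynomial identity
\[
 P_{T_y\ba}(n)=P_{\ba}(n-y)-P_{\ba}(-y).
\]
The matrix of $T_y$ is integral and triangular with unit diagonal, so $T_y$ is a measure-preserving bijection. Moreover $T_yT_{y'}=T_{y+y'}$ and
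\begin{equation}\label{eq:shear}
 (T_y\ba)_{k-1}=\alpha_{k-1}-ky\alpha_k.
\end{equation}
Let $\delta=1/(12k)$. In the space $\T^{k-1}$ of coefficients $\ba'=(\alpha_2,\ldots,\alpha_k)$, consider the open sets
\[
 B_t=\bigl\{(0,\ldots,0,t)+(\theta_2,\ldots,\theta_k):\ |\theta_j|<\delta N^{-j}\bigr\},
 \qquad \Omega=\bigcup_{t\in\Min}B_t,
\]
and put $U=\T\times\Omega\subseteq\T^k$. Each box $B_t$ has measure $(2\delta)^{k-1}N^{1-s}$.

We first show that each set $T_yU$ with $0\le y\le N$ controls the supremum. Let $t\in\Min$ and $\ba=(x,\ba')$ with $\ba'\in B_t$. Then
\[
 e(nx+n^kt)=e(P_{\ba}(n))\,e(-\theta_2n^2-\cdots-\theta_kn^k).
\]
The last factor has total variation at most $2\pi k\delta<1$ on $[0,N]$. Partial summation and the substitution $m=n+y$ give
\[
 |S_N(x,t)|\le2\max_{M\le N}|F_M(\ba)|
 =2\max_{M\le N}\Bigl|\sum_{y<m\le y+M}e(P_{T_y\ba}(m))\Bigr|
 \le2F^*(T_y\ba).
\]
Raise this to the power $2s$, average over $\ba'\in B_t$, and enlarge $B_t$ to $\Omega$. We obtain
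\[
 |S_N(x,t)|^{2s}\ll N^{s-1}\int_\Omega F^*\bigl(T_y(x,\ba')\bigr)^{2s}\,d\ba'.
\]
The right-hand side does not depend on $t$. Since $T_y$ preserves measure, it follows that
\begin{equation}\label{eq:one-shift}
 \int_\T\sup_{t\in\Min}|S_N(x,t)|^{2s}\,dx
 \ll N^{s-1}\int_{T_yU}F^*(\ba)^{2s}\,d\ba
 \qquad(0\le y\le N).
\end{equation}

Next, the sets $T_yU$ with $0\le y\le N/k$ are pairwise disjoint. Otherwise there are $\ba\in U$ and an integer $1\le h\le N/k$ with $T_h\ba\in U$. Put $q=kh\le N$. By~\eqref{eq:shear}, and because $k-1\ge2$, both $\alpha_{k-1}$ and $\alpha_{k-1}-q\alpha_k$ lie within $\delta N^{1-k}$ of $0$. Also $\|\alpha_k-t\|<\delta N^{-k}$ for some $t\in\Min$. Hence
\[
 \|qt\|\le\|q\alpha_k\|+q\delta N^{-k}\le3\delta N^{1-k}=\frac{N^{1-k}}{4k},
\]
which contradicts~\eqref{eq:arcs}.

There are more than $N/k$ integers $0\le y\le N/k$. Summing~\eqref{eq:one-shift} over them and using~\eqref{eq:vmvt-max}, we conclude that
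\[
 \frac Nk\int_\T\sup_{t\in\Min}|S_N(x,t)|^{2s}\,dx
 \ll N^{s-1}\int_{\T^k}F^*(\ba)^{2s}\,d\ba\ll N^{2s-1+\varepsilon}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write $K=K_k$. We estimate the two suprema, over $\Min$ and over $\Maj$, in $L^K(\T)$.

\subsection{The minor arcs}
We claim that
\begin{equation}\label{eq:minor}
 \int_\T\sup_{t\in\Min}|S_N(x,t)|^K\,dx\ll N^{K-1+\varepsilon}.
\end{equation}
If $K=s$, this follows from Proposition~\ref{prop:minor} by the Cauchy--Schwarz inequality. If $K=2^{k-1}$, we use Weyl's inequality~\cite[Lemma~2.4]{vaughan}: when $(a,q)=1$ and $|t-a/q|\le q^{-2}$,
\begin{equation}\label{eq:weyl}
 |S_N(x,t)|\ll N^{1+\varepsilon}\bigl(q^{-1}+N^{-1}+qN^{-k}\bigr)^{2^{1-k}}.
\end{equation}
Dirichlet's theorem provides coprime $a,q$ with $1\le q\le4kN^{k-1}$ and $|qt-a|\le N^{1-k}/(4k)$. For $t\in\Min$ we must have $q>N$. Thus $|S_N(x,t)|\ll N^{1-1/K+\varepsilon}$, and~\eqref{eq:minor} holds in this case too.

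\subsection{The major arcs}
For $(a,q)=1$ and $b\in\Z$, let
\[
 c_q(a,b)=\frac1q\sum_{u\bmod q}e\Bigl(\frac{au^k+bu}q\Bigr).
\]
If $q=\ell^\nu$ is a power of a prime $\ell$, then
\begin{equation}\label{eq:prime-power}
 |c_q(a,b)|\ll_k q^{-1/2}(b,q)^{1/2}.
\end{equation}
For $\nu=1$ this follows from Weil's bound~\cite[Theorem~5.38]{lidl} when $\ell>k$, and is trivial when $\ell\le k$. For $\nu\ge2$ it is contained in~\cite[Theorem~1.1]{cochrane-zheng}. For coprime $q_1,q_2$, the Chinese remainder theorem gives
\[
 c_{q_1q_2}(a,b)=c_{q_1}(a\bar q_2,b\bar q_2)\,c_{q_2}(a\bar q_1,b\bar q_1),
\]
where $q_2\bar q_2\equiv1\pmod{q_1}$ and $q_1\bar q_1\equiv1\pmod{q_2}$. One constant factor for each prime divisor of $q$ costs $O(q^\varepsilon)$ in all. So, for every $q$,
\begin{equation}\label{eq:complete}
 |c_q(a,b)|\ll q^\varepsilon r^{-1/2},\qquad
 \text{where $r=q/(b,q)$ is the reduced denominator of $b/q$.}
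\end{equation}

We also need the Kusmin--Landau inequality~\cite[Theorem~2.1]{graham-kolesnik}: if $f$ is a real $C^1$ function on an interval $I$, with $f'$ monotone and $\|f'\|\ge\lambda>0$, then
\begin{equation}\label{eq:kl}
 \sum_{n\in I}e(f(n))\ll\lambda^{-1}.
\end{equation}

\begin{lemma}\label{lem:small}
Let $q\ge1$, $|\beta|\le N^{1-k}/(4kq)$ and $\xi\in\T$. Then

\noindent\textup{(i)} $|S_N(\xi,\beta)|\ll\|\xi\|^{-1}$ if $\|\xi\|\ge1/(2q)$;

\noindent\textup{(ii)} $|S_N(\xi,\beta)|\ll N(1+N\|\xi\|)^{-1/2}$ for every $\xi$.
\end{lemma}
\begin{proof}
Take $|\xi|\le1/2$ and $f(u)=\xi u+\beta u^k$ on $[1,N]$. Then $f'$ is monotone and $|f'-\xi|\le1/(4q)$. In particular $|f'|\le3/4$, so that $\|f'\|\ge|f'|/3$. In case~(i) we have $|f'|\ge|\xi|/2$, and~\eqref{eq:kl} applies.

Part~(ii) is trivial unless $N|\xi|\ge4$, in which case $\lambda=(|\xi|/N)^{1/2}$ is at most $|\xi|/2$. On the interval where $|f'|<\lambda$, we have
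\[
 |f''(u)|=\frac{(k-1)|f'(u)-\xi|}u\ge\frac{|\xi|}N=\lambda^2.
\]
This interval therefore has length at most $2/\lambda$, and contains $O(1/\lambda)$ integers. The rest of $[1,N]$ consists of at most two intervals, each contributing $O(1/\lambda)$ by~\eqref{eq:kl}. As $1/\lambda=N(N|\xi|)^{-1/2}$, this proves~(ii).
\end{proof}

\begin{proposition}\label{prop:major}
The bound~\eqref{eq:majorant} holds for all $x\in\T$ and $t\in\Maj$, and
\begin{equation}\label{eq:major}
 \int_\T\sup_{t\in\Maj}|S_N(x,t)|^4\,dx\ll N^{3+\varepsilon}.
\end{equation}
\end{proposition}
\begin{proof}
Write $t=a/q+\beta$ with $(a,q)=1$, $q\le N$ and $|\beta|\le N^{1-k}/(4kq)$. Fourier inversion modulo $q$ gives $e(an^k/q)=\sum_{b\bmod q}c_q(a,b)e(-bn/q)$, whence
\begin{equation}\label{eq:expansion}
 S_N(x,t)=\sum_{b\bmod q}c_q(a,b)\,S_N(x-b/q,\beta).
\end{equation}
Reducing $b/q$ to lowest terms $h/r$ and applying~\eqref{eq:complete}, we get
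\[
 |S_N(x,t)|\ll N^\varepsilon\sum_{r\mid q}r^{-1/2}\sum_{h\bmod r}|S_N(x-h/r,\beta)|.
\]
Fix $r\mid q$. The points $x-h/r$ are equally spaced on $\T$. One nearest to $0$ lies at distance $\|rx\|/r$, and we use Lemma~\ref{lem:small}(ii) there. The others lie at distance at least $1/(2r)\ge1/(2q)$ from $0$, and we use Lemma~\ref{lem:small}(i). Thus
\begin{equation}\label{eq:one-denominator}
 \sum_{h\bmod r}|S_N(x-h/r,\beta)|\ll N\bigl(1+N\|rx\|/r\bigr)^{-1/2}+r\log(2r).
\end{equation}
Since $r\le N$, the first term on the right is $\gg(Nr)^{1/2}\ge r$, so it absorbs the second at the cost of a logarithm. Multiplying by $r^{-1/2}$ and summing over the $O(N^\varepsilon)$ divisors of $q$ proves~\eqref{eq:majorant}.

Finally, the map $x\mapsto rx$ preserves the measure on $\T$, so~\eqref{eq:majorant} yields
\[
 \int_\T\sup_{t\in\Maj}|S_N(x,t)|^4\,dx
 \ll N^{4+\varepsilon}\sum_{r\le N}\int_\T\frac{dx}{(r+N\|x\|)^2}
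 \le N^{4+\varepsilon}\sum_{r\le N}\frac2{Nr}.
\]
This gives~\eqref{eq:major}.
\end{proof}

\subsection{Completion of the proof}
We have $K\ge4$ and $|S_N|\le N$. Hence~\eqref{eq:minor} and~\eqref{eq:major} give
\[
 \int_\T\W_N(x)^K\,dx\ll N^{K-1+\varepsilon}+N^{K-4}N^{3+\varepsilon}\ll N^{K-1+\varepsilon}.
\]
If $p\le K$, H\"older's inequality gives $\|\W_N\|_{L^p(\T)}\le\|\W_N\|_{L^K(\T)}\ll N^{1-1/K+\varepsilon}$. If $p>K$, then
\[
 \int_\T\W_N(x)^p\,dx\le N^{p-K}\int_\T\W_N(x)^K\,dx\ll N^{p-1+\varepsilon}.
\]
These two bounds are Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:hua}
The bound~\eqref{eq:prime-power} is needed only for $k=3$. For $k\ge4$ we have $K\ge2k$, and Hua's estimate $|c_q(a,b)|\ll q^{-1/k+\varepsilon}$ \cite[Theorem~7.1]{vaughan} is enough. Inserting it into~\eqref{eq:expansion} and using~\eqref{eq:one-denominator} with $r=q$, we find that
\[
 |S_N(x,t)|\ll N^{1+\varepsilon}q^{-1/k}\bigl(1+N\|qx\|/q\bigr)^{-1/2}+N^{1-1/k+\varepsilon}.
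\]
Consequently
\[
 \int_\T\sup_{t\in\Maj}|S_N(x,t)|^K\,dx
 \ll N^{K-1+\varepsilon}\sum_{q\le N}q^{1-K/k}+N^{K-K/k+\varepsilon}
 \ll N^{K-1+\varepsilon}.
\]
\end{remark}

\end{document}
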